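\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Concentration implies isoperimetry for polynomial images]
{Concentration implies isoperimetry for polynomial images of log-concave measures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\nu$ be the image of a log-concave measure on $\R^n$ under a polynomial mapping of degree $d$
with values in a normed space. In the first part we show that the tails of $\nu$ control its
isoperimetric function, with no dependence on the dimensions. The estimate has the optimal order
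for every degree and every size of the set. In particular, the distribution of a polynomial satisfies
the Poincar\'e inequality if and only if it is subexponential, and the logarithmic Sobolev inequality
if and only if it is subgaussian, with constants comparable up to a factor $Cd^2$.
In the second part we show that the Kannan--Lov\'asz--Simonovits inequality survives when
a polynomial is adjoined to the coordinates, however large its gradient is.
\end{abstract}

\maketitle

The distribution of a polynomial with respect to a log-concave measure obeys many estimates that do not
involve the dimension. Its moments are comparable, it cannot concentrate near a point, and its density
has fractional smoothness (see \cite{Bourg, CW, NSV, Kos} and, for recent progress, \cite{Kos25, KZ}).
All these results bound the distribution from above. Much less is known about bounds from below,
that is, about the absence of gaps and bottlenecks.

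This question was taken up by Arutyunyan and Kosov \cite{AK}. For the uniform distribution $\mu$ on
a convex body in $\R^n$ and a real polynomial $f$ of degree $d$, they proved that
$\nu=\mu\circ f^{-1}$ satisfies Cheeger's inequality
\begin{equation}\label{AK}
\nu^+(A)\ge \frac{\delta(d,n)}{\alpha_f}\,\nu(A)(1-\nu(A)),\qquad \alpha_f=\int|f-m_f|\,d\mu,
\end{equation}
and hence the Poincar\'e inequality. Here $m_f$ is the mean of $f$, and the constant $\delta(d,n)$ is
not specified. They also observed that \eqref{AK} cannot hold for all log-concave measures, because it
forces $f$ to be exponentially integrable. This leaves open what the dimension-free inequality is,
whether the tails are the only obstruction, and what happens for several polynomials.

For $d=1$ the image is again log-concave, and then concentration is known to imply isoperimetry.
This principle goes back to Kannan, Lov\'asz and Simonovits \cite{KLS} and Bobkov \cite{Bob99},
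and was given its general form by E.~Milman \cite{Mil09, Mil10}. For $d\ge2$ the image has no convexity:
its density may be unbounded, and its support may be a curved surface.

In the first part of this work we show that the principle nevertheless holds in every degree,
in the form found by Bobkov. Let $\nu$ be the image of a log-concave measure under a polynomial mapping
of degree at most $d$ with values in any normed space. If a ball of radius $r$ carries all but
$10^{-5}p/d$ of the mass of $\nu$, then every set $A$ of measure $p\le1/2$ satisfies
\begin{equation}\label{main}
\nu^+(A)\ge \frac{c\,p}{r}\,
\max\Bigl\{\frac{\sqrt{\ln(1/p)}}{d},\ \frac{\ln(1/p)}{d^2}\Bigr\}
\end{equation}
with an absolute constant $c$ (see Theorem \ref{t-main}). For every $p$ and $d$ this is optimal up to
the value of $c$ (see Remark \ref{r-sharp}). The estimate answers the questions above.

\begin{itemize}
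\item The dimension-free form of \eqref{AK} is
$\nu^+(A)\ge c^d\alpha_f^{-1}p\,(1+d^{-1}\ln(1/p))^{1-d}$, and it holds for vector-valued polynomials too.
For $n\ge d$ the best constant $\delta(d,n)$ is $(d/n)^{d-1}$ up to a factor $C^d$
(see Corollary \ref{c-alpha} and Remark \ref{r-alpha}).
\item The tails are the only obstruction. On the line, the reciprocal of the Cheeger constant is
comparable with the subexponential norm of $f-m_f$, and the logarithmic Sobolev constant with its subgaussian norm,
up to a factor $Cd^2$. In $\R^k$ the factor is $Cd^2\sqrt k$ (see Corollary \ref{c-equiv}).
For the Cheeger constant neither $d^2$ nor $\sqrt k$ can be improved.
\end{itemize}

The second part concerns the Kannan--Lov\'asz--Simonovits (KLS) conjecture, recently proved in
\cite{BKL}, building on a criterion of Song and Zhang, and in \cite{BK}. Its literal analogue fails for
quadratic images (see Remark \ref{r-k}). We prove an inequality that contains both the KLS theorem and
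\eqref{main} (see Theorem \ref{t-KLS}). It shows that a set of measure $1/2$ still expands at a
dimension-free rate if we allow only those displacements that keep a given polynomial almost unchanged
(see Corollary \ref{c-graph}). This part uses the KLS theorem and does not reprove it.

The proofs rest on the localization method of \cite{LS, KLS} in the form of Klartag's needle
decomposition \cite{Kl}. The idea of balancing the set on all needles and then discarding the bad ones
by Chebyshev's inequality comes from Klartag's proof of E.~Milman's theorem in \cite{Kl}.
For a bounded mapping and $p=1/2$, estimate \eqref{main} can also be deduced from Bernstein's inequality and
Lov\'asz's isoperimetric inequality for the cross-ratio distance \cite{Lov}.
The new ingredient is Lemma \ref{l-quant}: in the quantile parameter of a needle, a polynomial is
Lipschitz with a constant determined by a single quantile of its norm.

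\section{Preliminaries}

Throughout, $c$ and $C$ are positive absolute constants that may change from line to line,
and $a\asymp b$ means $cb\le a\le Cb$.

A probability measure $\mu$ on $\R^n$ is log-concave if it has a density $e^{-V}$ on some affine subspace,
with $V$ convex and possibly taking the value $+\infty$. It is isotropic if it has mean zero and identity covariance.

Let $Y$ be a normed space. A polynomial mapping of degree at most $d\ge1$ is a mapping
$F(x)=\sum_{|\beta|\le d}x^\beta y_\beta$ with $y_\beta\in Y$. We write
$$
\mu_F=\mu\circ F^{-1},\quad m_F=\int F\,d\mu,\quad
\|F\|_q=\Bigl(\int\|F\|^q d\mu\Bigr)^{1/q},\quad \alpha_F=\|F-m_F\|_1,
$$
$$
\|F\|_{\psi_1}=\sup_{q\ge2}q^{-1}\|F\|_q,\qquad \|F\|_{\psi_2}=\sup_{q\ge2}q^{-1/2}\|F\|_q .
$$
We always assume that $\alpha_F>0$. Then $\mu_F$ has no atoms.

For a Borel probability measure $\nu$ on a metric space and a Borel set $A$, put
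$A^\varepsilon=\{y\colon\dist(y,A)<\varepsilon\}$ and
$$
\nu^+(A)=\liminf_{\varepsilon\to0}\frac{\nu(A^\varepsilon\setminus A)}{\varepsilon},\qquad
h(\nu)=\inf_{0<\nu(A)<1}\frac{\nu^+(A)}{\min\{\nu(A),1-\nu(A)\}}.
$$
Let $P(\nu)$ and $L(\nu)$ be the best constants in the Poincar\'e and logarithmic Sobolev inequalities
$$
\Var_\nu\varphi\le P(\nu)^2\int|\nabla\varphi|^2d\nu,\qquad
\operatorname{Ent}_\nu\varphi^2\le L(\nu)^2\int|\nabla\varphi|^2d\nu,
$$
where $\varphi\in L^2(\nu)$ is locally Lipschitz and $|\nabla\varphi|$ is its local Lipschitz constant.

For $0<p\le1/2$ we set
$$
w_d(p)=\min\Bigl\{\frac{d}{\sqrt{\ln(1/p)}},\ \frac{d^2}{\ln(1/p)}\Bigr\}.
$$
On $(0,1/2]$ the function $u\sqrt{\ln(1/u)}$ is increasing and $u\ln(1/u)$ is concave. It follows that
\begin{equation}\label{mon}
\frac{w_d(u)}{u}\le\frac{4w_d(p)}{p}\qquad\text{for } p/4\le u\le1/2 .
\end{equation}

Let $\eta$ be a log-concave measure on $\R$ with density $\rho$, and let $Q\colon(0,1)\to\R$ be the inverse
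of its distribution function. The function $I=\rho\circ Q$ is positive and concave
(see \cite{Bob96}), and $Q'=1/I$. By concavity,
\begin{equation}\label{conc}
I(v)/v \text{ is nonincreasing},\qquad I(v)/(1-v)\text{ is nondecreasing}.
\end{equation}

If $G$ is a polynomial of degree at most $d$ and $\|G\|\le M$ on $[a,b]$, then the inequalities of Bernstein
and Markov (see \cite{BE}) give
\begin{equation}\label{BM}
\|G'(t)\|\le M\min\Bigl\{\frac{d}{\sqrt{(t-a)(b-t)}},\ \frac{2d^2}{b-a}\Bigr\},\qquad a<t<b.
\end{equation}
The vector-valued case follows from the real one by the Hahn--Banach theorem.

We shall also need the following results. The first is the localization theorem with a guiding function,
applied to $I_B-\mu(B)$. It is trivial for $n=1$.

\begin{theorem}[see {\cite[Theorems 1.2, 1.4, 1.5]{Kl}}]\label{t-needle}
Let $\mu$ be a log-concave measure on $\R^n$ with a smooth positive density, and let $B$ be a Borel set
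with $0<\mu(B)<1$. Then there are a $1$-Lipschitz function $\varphi$, a probability space $(\Omega,\pi)$
and a representation $\mu=\int\mu_\omega\,\pi(d\omega)$ with the following properties for $\pi$-almost all $\omega$.
\begin{enumerate}
\item The measure $\mu_\omega$ is the image of a log-concave probability measure $\eta_\omega$ with a density on
$\R$ under a mapping $t\mapsto x_\omega+te_\omega$, where $|e_\omega|=1$.
\item One has $\mu_\omega(B)=\mu(B)$.
\item The function $\varphi(x_\omega+te_\omega)-t$ is constant on the support of $\eta_\omega$.
\end{enumerate}
\end{theorem}

\begin{theorem}[see {\cite[Theorems 1 and 7]{CW}}]\label{t-CW}
Let $\mu$ be log-concave and let $F\colon\R^n\to Y$ have degree at most $d$. Then
$\|F\|_q\le(Cq)^d\|F\|_1$ for $q\ge1$. If $\mu$ is the uniform distribution on a convex body $K\subset\R^n$,
then $\sup_K\|F\|\le C^d(1+n/d)^d\|F\|_1$.
\end{theorem}

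\begin{theorem}[see \cite{BH, BZ, Led}]\label{t-func}
Let $\nu$ be an atomless Borel probability measure on a closed subset of a Euclidean space.
\begin{enumerate}
\item One has $P(\nu)\le2/h(\nu)$.
\item If $\nu^+(A)\ge\kappa p\sqrt{\ln(1/p)}$ whenever $p=\min\{\nu(A),1-\nu(A)\}>0$, then $L(\nu)\le C/\kappa$.
\item Every $1$-Lipschitz function $\varphi$ with mean zero satisfies
$\|\varphi\|_{\psi_1}\le CP(\nu)$ and $\|\varphi\|_{\psi_2}\le CL(\nu)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[see \cite{BKL, BK}]\label{t-KLSknown}
There is an absolute constant $K_0$ such that $P(\mu)\le K_0$ for every isotropic log-concave measure $\mu$
in every dimension.
\end{theorem}

\section{Behavior of a polynomial between the quantiles}

This section contains the one-dimensional estimates. We begin with a form of \eqref{BM} that
tolerates an exceptional set. It is a variant of the pointwise Remez inequality (cf.\ \cite{BE}).

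\begin{lemma}\label{l-Remez}
Let $G\colon\R\to Y$ have degree at most $d$, and let $\ell\ge\ln2$. Suppose that the set
$$
E=\{t\in[-1/4,\ell/2]\colon\|G(t)\|>r\}
$$
has Lebesgue measure $|E|\le1/(100d)$. Then
$$
\|G(0)\|\le2r,\qquad \|G'(0)\|\le16r\min\{d/\sqrt\ell,\ d^2/\ell\}.
$$
\end{lemma}

\begin{proof}
We first choose an interval whose endpoints are not too close to $E$.
For every $t$, the average of $s\mapsto|t-s|^{-1/2}$ over an interval of length $\lambda\ge1/8$
is at most $2\sqrt{2/\lambda}\le8$. By Fubini's theorem there are
$a\in[-1/4,-1/8]$ and $b\in[\ell/4,\ell/2]$ with
$$
\int_E|t-a|^{-1/2}dt\le8|E|,\qquad \int_E|t-b|^{-1/2}dt\le8|E|.
$$
Since $b-a\ge1/4$ and $\sqrt{t-a}+\sqrt{b-t}\ge\sqrt{b-a}$ on $[a,b]$, we get
\begin{equation}\label{arc}
\int_{E\cap[a,b]}\frac{dt}{\sqrt{(t-a)(b-t)}}
\le2\int_{E}\bigl(|t-a|^{-1/2}+|t-b|^{-1/2}\bigr)dt\le32|E|<\frac1{2d}.
\end{equation}

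Let $M=\max_{[a,b]}\|G\|$ and
$$
T(\theta)=G\Bigl(\frac{a+b}2+\frac{b-a}2\cos\theta\Bigr),\qquad 0\le\theta\le\pi .
$$
The left-hand side of \eqref{arc} is the measure of $\{\theta\colon\|T(\theta)\|>r\}$.
By \eqref{BM} we have $\|T'\|\le dM$. If $M>2r$, then $\|T\|>M/2>r$ on an interval of length $1/(2d)$
adjacent to a point of maximum, which contradicts \eqref{arc}. Thus $M\le2r$.
It remains to apply \eqref{BM} at $t=0$, using $|a|b\ge\ell/32$ and $b-a\ge\ell/4$.
\end{proof}

\begin{lemma}\label{l-quant}
Let $\eta$ be a log-concave measure with a density on $\R$ and with quantile function $Q$.
Let $0<p\le1/2$, and let $G\colon\R\to Y$ be a polynomial of degree at most $d$ such that
$$
\eta(\|G\|>r)\le\frac{p}{1600\,d}.
$$
Then, for all $u\in[p/4,1-p/4]$,
$$
\|G(Q(u))\|\le2r,\qquad \|(G\circ Q)'(u)\|\le\frac{64\,r\,w_d(p)}{p}.
$$
\end{lemma}

\begin{proof}
An increasing affine change of the variable does not change $G\circ Q$, and a reflection replaces $u$ by $1-u$.
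So we may assume that $u\le1/2$, $Q(u)=0$ and $I(u)=u$. Then \eqref{conc} gives
$$
v\le I(v)\le2u\quad\text{for } v\le u,\qquad
u(1-v)\le I(v)\le v\quad\text{for } v\ge u .
$$
Put $\ell=\ln(1/u)$. The upper bounds on $I$ yield
$$
Q(u/2)=-\int_{u/2}^u\frac{dv}{I(v)}\le-\frac14,\qquad
Q(3/4)=\int_u^{3/4}\frac{dv}{I(v)}\ge\ln\frac3{4u}\ge\frac\ell2 .
$$
The lower bounds give $I\ge u/4$ on $[u/2,3/4]$. Hence the density of $\eta$ is at least
$u/4\ge p/16$ on $[-1/4,\ell/2]$, and the set $E$ from Lemma \ref{l-Remez} satisfies
$$
|E|\le\frac{16}p\cdot\frac p{1600\,d}=\frac1{100\,d}.
$$
That lemma gives $\|G(0)\|\le2r$ and $\|G'(0)\|\le16r\,w_d(u)$.
Since $(G\circ Q)'(u)=G'(0)/u$, the second assertion follows from \eqref{mon}.
\end{proof}

\section{The isoperimetric and Poincar\'e inequalities}

The next lemma passes from Lipschitz bounds on needles to an isoperimetric inequality for the image.

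\begin{lemma}\label{l-glue}
Let $\mu$ be a log-concave measure with a smooth positive density, let $F\colon\R^n\to Y$ be a polynomial
mapping, and let $A$ be a Borel set with $0<p\le\mu_F(A)\le1-p$.
Apply Theorem \ref{t-needle} to $B=F^{-1}(A)$, and let $Q_\omega$ be the quantile function of $\eta_\omega$.
Suppose that, for all $\omega$ in a set of $\pi$-measure at least $1/4$, the curve
$$
\gamma_\omega(u)=F(x_\omega+Q_\omega(u)e_\omega)
$$
is $\Lambda$-Lipschitz on $J=[p/4,1-p/4]$. Then, for every $\varepsilon>0$,
$$
\mu_F(A^\varepsilon\setminus A)\ge\tfrac14\min\{p/2,\ \varepsilon/\Lambda\}.
$$
\end{lemma}

\begin{proof}
Fix such an $\omega$. The curve $\gamma_\omega$ maps Lebesgue measure on $(0,1)$ to $\mu_\omega\circ F^{-1}$.
Let $U=\{u\in J\colon\gamma_\omega(u)\in A\}$. Since $\mu_\omega(B)=\mu(B)\in[p,1-p]$,
both $U$ and $J\setminus U$ have measure at least $p/2$.

Each point of $J\setminus U$ at distance less than $s=\varepsilon/\Lambda$ from $U$ is mapped into
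$A^\varepsilon\setminus A$. If all points of $J\setminus U$ are of this kind, we obtain measure at least $p/2$.
Otherwise the $1$-Lipschitz function $\dist(\cdot,U)$ takes on $J$ all values between $0$ and $s$,
so the set where it lies in $(0,s)$ has measure at least $s$. In both cases
$$
\mu_\omega(F\in A^\varepsilon\setminus A)\ge\min\{p/2,\varepsilon/\Lambda\}.
$$
Integration in $\omega$ completes the proof.
\end{proof}

\vskip .1in

{\bf A. The case of an arbitrary log-concave measure}

\begin{theorem}\label{t-main}
Let $\mu$ be a log-concave measure on $\R^n$, let $F\colon\R^n\to Y$ be a polynomial mapping of degree at
most $d$ with values in a normed space, and let $0<p\le1/2$. Suppose that
\begin{equation}\label{hyp}
\mu(\|F-y_0\|>r)\le10^{-5}p/d
\end{equation}
for some $y_0\in Y$ and $r>0$. Then, for every Borel set $A\subset Y$ with $p\le\mu_F(A)\le1-p$
and every $\varepsilon>0$,
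$$
\mu_F(A^\varepsilon\setminus A)\ge c\,p\,\min\Bigl\{1,\ \frac{\varepsilon}{r\,w_d(p)}\Bigr\}.
$$
In particular, $\mu_F^+(A)\ge cp/(r\,w_d(p))$.
\end{theorem}

\begin{proof}
Suppose first that $\mu$ has a smooth positive density and satisfies only the weaker condition
\begin{equation}\label{hyp2}
\mu(\|F-y_0\|>r)\le p/(6400\,d).
\end{equation}
Take the decomposition from Lemma \ref{l-glue}. By Chebyshev's inequality,
$$
\mu_\omega(\|F-y_0\|>r)\le p/(1600\,d)
$$
outside a set of $\pi$-measure at most $1/4$. For the remaining $\omega$ we apply Lemma \ref{l-quant} to
$\eta_\omega$ and $G(t)=F(x_\omega+te_\omega)-y_0$. It shows that $\gamma_\omega$ is Lipschitz on
$[p/4,1-p/4]$ with constant $\Lambda=64\,r\,w_d(p)/p$. Lemma \ref{l-glue} now gives the assertion.

In the general case we pass to the affine hull of the support, and so assume that $\mu$ has a density.
Let $X$ have distribution $\mu$, and let $Z$ be an independent standard Gaussian vector.
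The distributions $\mu_j$ of $(X+Z/j)/\sqrt{1+j^{-2}}$ are log-concave, have smooth positive densities,
and converge to $\mu$ in total variation. For large $j$ they satisfy \eqref{hyp2} with $p/2$ in place of $p$,
and $p/2\le\mu_j(F\in A)\le1-p/2$. We apply the case already proved, use $w_d(p/2)\le w_d(p)$,
and let $j\to\infty$.
\end{proof}

\begin{remark}\label{r-limit}
The theorem extends to every weak limit $\nu$ of measures $\nu_j$ on $Y$ that are images of
log-concave measures, in any dimensions, under polynomials of degree at most $d$. One replaces \eqref{hyp} by
$\nu(\|y-y_0\|\ge r)<10^{-5}p/(2d)$. Indeed, if $\nu(A^\varepsilon)\ge1-p/2$, there is nothing to prove.
Otherwise $p/2\le\nu_j(A^{\varepsilon/3})\le1-p/2$ for large $j$. The theorem then bounds from below the
$\nu_j$-measure of the closed set $\{\varepsilon/3\le\dist(\cdot,A)\le2\varepsilon/3\}\subset A^\varepsilon\setminus A$,
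and this bound passes to the limit. In particular, the estimate holds for limits in measure of
cylindrical polynomials of degree $d$ on infinite-dimensional spaces with log-concave measures.
\end{remark}

\begin{corollary}[The dimension-free isoperimetric inequality]\label{c-alpha}
Let $\mu$ and $F$ be as in Theorem \ref{t-main}, and let $p=\min\{\mu_F(A),1-\mu_F(A)\}>0$. Then
\begin{equation}\label{alpha}
\mu_F^+(A)\ge\frac{c^d\,p}{\alpha_F\,(1+N/d)^{d-1}},\qquad N=\ln(1/p).
\end{equation}
If $\mu$ is the uniform distribution on a convex body in $\R^n$, one can take $N=\min\{\ln(1/p),n\}$, and therefore
$$
1/h(\mu_F)\le C^d(1+n/d)^{d-1}\alpha_F .
$$
\end{corollary}

\begin{proof}
Put $\ell=\ln(1/p)$, $\delta=10^{-5}p/d$ and $q=\max\{1,d^{-1}\ln(1/\delta)\}$, so that $q\le C(1+\ell/d)$.
By Chebyshev's inequality, $\|F-m_F\|$ exceeds $e^d\|F-m_F\|_q$ on a set of measure at most $e^{-dq}\le\delta$.
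By Theorem \ref{t-CW}, condition \eqref{hyp} holds in both cases with $y_0=m_F$ and
$r=C^d(1+N/d)^d\alpha_F$. Finally,
$$
w_d(p)(1+N/d)\le d^2(1+\ell)/\ell\le 3d^2\le C^d,
$$
and Theorem \ref{t-main} gives \eqref{alpha}.
\end{proof}

For sets of measure $1/2$ the loss in the degree is only polynomial, because \eqref{hyp} holds with
$r=Cd\alpha_F$ by Chebyshev's inequality. For instance, if $M_f$ is a median of a real polynomial $f$,
then the choice $A=(-\infty,M_f]$ gives
$$
\mu(M_f<f<M_f+\varepsilon)\ge c\min\{1,\ \varepsilon/(d^2\alpha_f)\}.
$$

\begin{corollary}[The Poincar\'e and logarithmic Sobolev inequalities]\label{c-equiv}
Let $\mu$, $F$, $A$ and $p$ be as in Corollary \ref{c-alpha}. Then
\begin{equation}\label{psi}
\mu_F^+(A)\ge\frac{c\,p}{d^2\|F-m_F\|_{\psi_1}},\qquad
\mu_F^+(A)\ge\frac{c\,p\sqrt{\ln(1/p)}}{d^2\|F-m_F\|_{\psi_2}}.
\end{equation}
If $Y$ is the Euclidean space $\R^k$ and
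$s_i=\sup_{|\theta|=1}\|\langle\theta,F-m_F\rangle\|_{\psi_i}$, $i=1,2$, then
$$
cs_1\le P(\mu_F)\le\frac2{h(\mu_F)}\le Cd^2\sqrt k\,s_1,\qquad
cs_2\le L(\mu_F)\le Cd^2\sqrt k\,s_2 .
$$
\end{corollary}

\begin{proof}
Put $\ell=\ln(1/p)$ and $q=\ln(10^5d/p)$, so that $2\le q\le C(\ell+\ln d)$. By Chebyshev's inequality,
\eqref{hyp} holds with $y_0=m_F$ and $r=eq^{1/i}\|F-m_F\|_{\psi_i}$ for $i=1,2$.
We use the bound $w_d(p)\le d^2/\ell$ for the term containing $\ell$, and $w_d(p)\le d/\sqrt\ell$ for the term
containing $\ln d$. This gives
\begin{equation}\label{wq}
w_d(p)\,q\le Cd^2,\qquad w_d(p)\sqrt q\le Cd^2/\sqrt\ell ,
\end{equation}
and \eqref{psi} follows from Theorem \ref{t-main}.

In $\R^k$, the triangle inequality in $L^{q/2}$, applied to the sum of the squares of the coordinates,
gives $\|F-m_F\|_{\psi_i}\le\sqrt k\,s_i$. The remaining inequalities follow from Theorem \ref{t-func}.
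\end{proof}

\vskip .1in

{\bf B. The case of an isotropic measure}

\vskip .1in

For the identity mapping and an isotropic measure, the radius $r$ has order at least $\sqrt n$,
while the KLS theorem gives a bound independent of $n$. The next result combines the two estimates.
One part of the mapping is controlled by its size and the other by its derivative.
Here $\|DF(x)\|$ is the operator norm from the Euclidean space $\R^n$ to $Y$.

\begin{theorem}\label{t-KLS}
Let $\mu$ be an isotropic log-concave measure on $\R^n$, and let $F=F_1+F_2$, where $F_1,F_2\colon\R^n\to Y$
are polynomial mappings of degree at most $d$. Let $0<p\le1/2$ and $r_1,r_2>0$, and suppose that
$$
\mu(\|F_1\|>r_1)\le10^{-5}p/d,\qquad \mu(\|DF_2\|>r_2)\le10^{-5}p/d .
$$
Then, for every Borel set $A\subset Y$ with $p\le\mu_F(A)\le1-p$ and every $\varepsilon>0$,
$$
\mu_F(A^\varepsilon\setminus A)\ge c\,p\,\min\Bigl\{1,\ \frac{\varepsilon}{r_1w_d(p)+r_2}\Bigr\}.
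$$
\end{theorem}

\begin{proof}
The approximation used in Theorem \ref{t-main} preserves isotropy. So it is enough to treat a measure with a smooth
positive density, for which both probabilities are at most $p/(6400\,d)$.

Take the decomposition from Lemma \ref{l-glue}, and let $\sigma_\omega^2$ be the variance of $\eta_\omega$.
By property (3) in Theorem \ref{t-needle} and by Theorem \ref{t-KLSknown},
$$
\int\sigma_\omega^2\,\pi(d\omega)=\int\Var_{\mu_\omega}\varphi\,\pi(d\omega)\le\Var_\mu\varphi\le K_0^2 .
$$
Three applications of Chebyshev's inequality give a set of $\pi$-measure at least $1/4$ on which
$$
\mu_\omega(\|F_1\|>r_1)\le\frac p{1600\,d},\qquad
\mu_\omega(\|DF_2\|>r_2)\le\frac p{1600\,d},\qquad \sigma_\omega\le2K_0 .
$$
Fix such an $\omega$ and $u\in[p/4,1-p/4]$. Put $G_i(t)=F_i(x_\omega+te_\omega)$ and $Q=Q_\omega$.
Lemma \ref{l-quant}, applied to $G_1$ and to $G_2'$, yields
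$$
\|(G_1\circ Q)'(u)\|\le64\,r_1w_d(p)/p,\qquad \|G_2'(Q(u))\|\le2r_2 .
$$
The supremum of any probability density with variance $\sigma^2$ is at least $1/(\sqrt{12}\,\sigma)$.
By \eqref{conc} we have $\sup I\le I(u)/\min\{u,1-u\}$, and so
$$
Q'(u)=1/I(u)\le14\sigma_\omega/p\le28K_0/p .
$$
Thus $\gamma_\omega$ is Lipschitz on $[p/4,1-p/4]$ with constant $(64\,r_1w_d(p)+56K_0r_2)/p$,
and Lemma \ref{l-glue} applies.
\end{proof}

\begin{corollary}[The KLS inequality with a polynomial constraint]\label{c-graph}
Let $\mu$ be an isotropic log-concave measure on $\R^n$, and let $f$ be a real polynomial of degree at most $d$.
\begin{enumerate}
\item If $\mu(B)=1/2$ and $0<\varepsilon\le1$, then
$$
\mu\bigl(x\colon\ |x-x'|<\varepsilon\text{ and }|f(x)-f(x')|<d^2\alpha_f\varepsilon
\text{ for some }x'\in B\bigr)\ge\tfrac12+c\varepsilon .
$$
\item If $S=\|f-m_f\|_{\psi_1}<\infty$, then every smooth function $g\in L^2(\mu)$ satisfies
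$$
\Var_\mu g\le C\int\Bigl(|\nabla g|^2-\frac{\langle\nabla g,\nabla f\rangle^2}{d^4S^2+|\nabla f|^2}\Bigr)d\mu .
$$
\end{enumerate}
\end{corollary}

\begin{proof}
Let $Y=\R^n\times\R$, $F_1=(0,(f-m_f)/\lambda)$, $F_2=(x,0)$ and $r_2=1$.

For (1) we take $\lambda=d^2\alpha_f$ and the norm $\max\{|x|,|s|\}$ on $Y$.
For $p=1/2$, Chebyshev's inequality allows $r_1=C/d$, so $r_1w_d(p)\le C$.
It remains to apply Theorem \ref{t-KLS} to the Borel set $A=F(B)$.

For (2) we take $\lambda=d^2S$ and the Euclidean norm on $Y$. As in the proof of Corollary \ref{c-equiv},
we can take $r_1=eq/d^2$ with $q=\ln(10^5d/p)$. By \eqref{wq} we have $r_1w_d(p)\le C$ for all $p$.
Hence $h(\mu_F)\ge c$. We now apply Theorem \ref{t-func} on the hypersurface $F(\R^n)$.
Its metric tensor is $\mathrm{Id}+\lambda^{-2}\nabla f\otimes\nabla f$, so the squared length of the gradient of
$g\circ F^{-1}$ is the integrand in (2).
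\end{proof}

Thus the derivative along $\nabla f$ almost disappears from the Poincar\'e inequality wherever
$|\nabla f|\gg d^2S$. This does happen: for the isotropic Euclidean ball and $f=|x|^2$ one has $S\asymp1$,
while $|\nabla f|\asymp\sqrt n$ at typical points.

\section{Sharpness of the estimates}

Below $T_m$ is the Chebyshev polynomial of degree $m$.

\begin{remark}\label{r-sharp}
\emph{Theorem \ref{t-main} is optimal for every $d$ and $p$, already for $n=1$ and $Y=\R$.}
Let $\ell=\ln(1/p)$ and $m=\lfloor(d+1)/2\rfloor$. The zeros of $T_m$ are the points $-\cos\theta_j$,
where $\theta_j=(2j-1)\pi/(2m)$. Choose $\theta_j\le\pi/2$ with $\theta_j\asymp\max\{\ell^{-1/2},1/m\}$,
and put $t_0=-\cos\theta_j\le0$. Then
$$
1+t_0\ge c/\ell,\qquad D:=|T_m'(t_0)|=m/\sin\theta_j\asymp\ell\,w_d(p).
$$
The polynomial
\begin{equation}\label{ex}
f(t)=\frac{T_m(t)^2}{D\,(t-t_0)}+(t-t_0)
\end{equation}
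has degree at most $d$. It has the sign of $t-t_0$, and it satisfies $|f(t)|\ge|t-t_0|$ and $f'(t_0)=D+1$.
The Christoffel--Darboux identity
$$
\frac{T_m(t)}{T_m'(t_0)(t-t_0)}=\frac1m\Bigl(1+2\sum_{i=1}^{m-1}T_i(t_0)T_i(t)\Bigr)
$$
shows that $|f|\le4$ on $[-1,1]$.

Let $\mu$ have a density $\rho$ proportional to $e^{\lambda t}$ on $[-1,1]$, where $\lambda$ is chosen so that
$\mu([-1,t_0])=p$. If $\lambda\le0$, then $\rho(t_0)\le p/(1+t_0)$.
If $\lambda>0$, then $p\le e^{-\lambda(1-t_0)}\le e^{-\lambda}$, so $\lambda\le\ell$, and
\begin{equation}\label{haz}
\frac{\rho(t_0)}p=\frac{\lambda}{1-e^{-\lambda(1+t_0)}}\le\lambda+\frac1{1+t_0}.
\end{equation}
In both cases $\rho(t_0)\le Cp\ell$. Thus \eqref{hyp} holds with $y_0=0$ and $r=4$, while the set $A=(-\infty,0]$ has
$$
\mu_f(A)=p,\qquad \mu_f^+(A)=\rho(t_0)/f'(t_0)\le Cp/w_d(p).
$$
\end{remark}

\begin{remark}
\emph{The factor $1/d$ in \eqref{hyp} cannot be omitted.}
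Let $\mu$ be uniform on $[-1,1]$, let $0<s<1$, and consider the polynomial of degree $4m+1$
$$
f(t)=t+t\,T_m\Bigl(\frac{1+s^2-2t^2}{1-s^2}\Bigr)^2 .
$$
Then $\mu(|f|>2)\le s$, while $f'(0)\ge e^{4ms}/4$. So the half-line $(-\infty,0]$ has $\mu_f$-measure $1/2$ and
perimeter at most $2e^{-4ms}$. For fixed $s$ this is exponentially small in the degree.
\end{remark}

\begin{remark}\label{r-alpha}
\emph{Both bounds in Corollary \ref{c-alpha} are optimal up to a factor $C^d$,
for $\ln(1/p)\ge d$ and for $n\ge d$ respectively.}
Let $\mu$ be the standard exponential distribution, $f(t)=t^d$ and $A=[\ell^d,\infty)$ with $\ell\ge d$.
Then $p=e^{-\ell}$, $\alpha_f\le2\,d!$ and $\mu_f^+(A)=p/(d\ell^{d-1})$. Hence
$$
\alpha_f\,\mu_f^+(A)\le2p\,(d/\ell)^{d-1}.
$$
Next, let $\mu$ be uniform on the simplex $\{x_i\ge0,\ \sum x_i\le1\}$ in $\R^n$, so that $x_1$ has density
$n(1-t)^{n-1}$. Take $f=x_1^d$ and $A=[2^{-d},\infty)$. Then $p=2^{-n}$, $\alpha_f\le2\,d!/n^d$ and
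$\mu_f^+(A)=2^dnp/d$. Hence
$$
\alpha_f\,h(\mu_f)\le2^{d+1}(d/n)^{d-1}.
$$
\end{remark}

\begin{remark}\label{r-k}
\emph{Neither $d^2$ nor $\sqrt k$ can be improved in the bound for $1/h(\mu_F)$ in Corollary \ref{c-equiv}.}
In \eqref{ex} take $j=1$, so that $1+t_0\asymp m^{-2}$ and $D\asymp m^2$.
Let $\mu$ have a density proportional to $e^{\lambda t}$ on $[-1,1]$ with $\lambda=m^2$, and put
$$
g(t)=(1+\lambda(1-t))f(t).
$$
This polynomial has degree $2m$. Since $\lambda(1-t)$ is a truncated standard exponential variable,
$\|g-m_g\|_{\psi_1}\le C$. On the other hand, $g'(t_0)\ge cm^4$, and \eqref{haz}, with $p=\mu([-1,t_0])\le1/2$,
gives $h(\mu_g)\le C/m^2$.

Now let $\mu$ be uniform on $[-1,1]^{k+1}$, and let $F(x)=x_0\cdot(x_1,\dots,x_k)$.
The covariance of $F$ equals $\mathrm{Id}/9$, and $s_1\le s_2\le C$ by Hoeffding's inequality.
Conditioning on $x_0$ shows that $\Var_\mu|F|\ge ck$, so $P(\mu_F)\ge c\sqrt k$.
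Thus, already for $d=2$, linear functionals do not control the Poincar\'e constant of a polynomial image
as they do in the KLS theorem.
\end{remark}

\end{document}
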